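\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.72,vscale=0.77,centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Om}{\Omega}
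\newcommand{\om}{\omega}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{On the $\delta$-regularity of Hitchin's integrable system in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14H70; Secondary 14G17, 14H60.}
\keywords{Hitchin system, spectral curve, Severi inequality, Castelnuovo bound.}

\begin{abstract}
Let $C$ be a curve of genus at least two over an algebraically closed field of characteristic $p>0$. We prove that the Hitchin integrable system of rank $n$ on $C$ is $\delta$-regular, in the sense of Ng\^o, if and only if $p>n$. In other words, $p>n$ is the exact condition under which no family of spectral curves of degree $n$ in the cotangent bundle of $C$ has more parameters than its geometric genus. The obstacle in positive characteristic comes from cusps that move inseparably, and we control them by applying Castelnuovo's genus bound to a linear system containing the tangent space of the family. For an arbitrary reductive group we prove $\delta$-regularity over the locus of reduced cameral curves, under a bound on $p$ that depends only on the root system.
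\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results on spectral curves}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a smooth connected projective curve $C$ of genus $g\ge2$ over $k$. The Hitchin system of rank $n$ \cite{Hit87} is a fibration over the affine space $A_n=\bigoplus_{j=1}^nH^0(C,\om_C^j)$. Its fiber over a point $a$ is governed by the \emph{spectral curve}
\[
C_a\colon\quad y^n+a_1y^{n-1}+\dots+a_n=0
\]
in the cotangent surface $T^*C$. We write $\gamma(a)$ for the sum of the geometric genera of the irreducible components of $(C_a)_{\rm red}$, and $\gamma(B)$ for the generic value of $\gamma$ on an irreducible closed set $B\subset A_n$.

In characteristic zero one always has the \emph{Severi inequality}
\begin{equation}\label{eq:severi}
\dim B\le\gamma(B),
\end{equation}
because the symplectic form of $T^*C$ turns a tangent vector to the family into a regular $1$-form on the normalization of $C_a$. Does the inequality survive in characteristic $p$?

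Inequality \eqref{eq:severi} is the property that Ng\^o calls \emph{$\delta$-regularity}, and it is a hypothesis of his support theorem \cite[Th\'eor\`eme~7.2.1]{Ngo10}. As he points out in the introduction to \cite{Ngo10}, it had been verified for the Hitchin fibration in characteristic zero but not in characteristic $p$. We settle the question for the integrable system of any rank.

\begin{introtheorem}[Theorem~\ref{t:main}]\label{t:A}
For every $n\ge1$ the following are equivalent:
\begin{enumerate}
\item $p>n$;
\item $\dim B\le\gamma(B)$ for every irreducible closed set $B\subset A_n$;
\item $\dim B\le\gamma(B)$ for every such $B$ whose generic member is reduced.
\end{enumerate}
\end{introtheorem}

In characteristic zero, inequalities of this kind go back to Zariski \cite{Zar82} and Diaz--Harris \cite{DH88}. For Hitchin fibrations see \cite{Ngo11,CL16,dCHM21}, and \cite{dCFFM25} for arbitrary reductive groups over the whole base. In characteristic $p$, Ng\^o works with a weaker estimate, which requires replacing $\om_C$ by a line bundle of large degree compared to the drop in genus \cite[Section~5.7]{Ngo10}. Chaudouard \cite[Section~2.2]{Cha25} treats integral spectral curves under the hypothesis $p>2p_a+1$, where $p_a$ is their arithmetic genus. This forces normalizations to be smooth (cf.\ \cite{Tat52}), and for curves in $T^*C$ it would read $p>2n^2(g-1)+3$. To our knowledge, \eqref{eq:severi} was available only for $p$ large with respect to both $n$ and $g$. On toric surfaces Zariski's bound holds in every characteristic \cite{Tyo13} (see also \cite{CHT23}), but the tropical methods used there do not apply to $T^*C$.

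The difficulty is already visible in the equation $y^2=x^p-b$. As $b$ varies the cusp moves, yet its position $b^{1/p}$ is inseparable over the base, and the $1$-form attached to $\partial/\partial b$ has a pole. This is how quasi-elliptic surfaces violate the Severi inequality. Moving cusps do occur on spectral curves when $p>n$ (Example~\ref{ex:moving}), so the point is to show that they never produce too many parameters.

The proof has two parts. Let $\Sigma$ be the normalization of an integral spectral curve. At a point where $\Sigma\to C$ has the form $u\mapsto u^e$, call a $1$-form \emph{cuspidal} if it can be written as $\varphi(u^e,u^p)\,d(u^e)$ for a power series $\varphi$. We first show that each inseparably moving branch point contributes at most one invisible parameter, and that in exchange it forces all the forms coming from the family to be cuspidal (Theorem~\ref{t:tangent}). The second part shows that this exchange is never favorable.

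\begin{introtheorem}[Theorem~\ref{t:conditions}]\label{t:B}
Let $\Sigma$ be the normalization of an integral spectral curve of degree $n<p$, defined over an algebraically closed extension of $k$. Let $z_1,\dots,z_r$ be distinct ramification points of $\Sigma\to C$, of indices $e_i$, none lying above a $k$-point of $C$. If the tautological $1$-form is cuspidal at every $z_i$, then being cuspidal at every $z_i$ imposes at least $\sum(e_i-1)$ independent conditions on $H^0(\Sigma,\om_\Sigma)$.
\end{introtheorem}

No vanishing theorem is available here, since the line bundles involved are special. Instead we map $\Sigma$ to projective space by the cuspidal forms. The image has a deep cusp at each $z_i$, and if there were too many such forms its arithmetic genus would exceed Castelnuovo's bound. The numerical condition needed for this contradiction is precisely $p>n$.

\subsection{Reductive groups}

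Let $G$ be a connected reductive group over $k$, with Hitchin base $A_G$. On the open set $A_G^\heartsuit$ where the cameral curve is generically \'etale over $C$, the role of $\gamma(a)$ is played by the dimension of a generalized Prym variety (see Section~\ref{s:prelim}).

\begin{introtheorem}[Theorem~\ref{t:reductive}]\label{t:C}
Assume that each irreducible component $\Phi$ of the root system of $G$ either satisfies $p>2|\Phi|$, or has type $A_{n-1}$ with $p>n$. Then $\dim B\le\gamma(B)$ for every irreducible closed set $B\subset A_G^\heartsuit$.
\end{introtheorem}

The first part of the proof is unchanged. Outside type $A$, Castelnuovo's bound is replaced by an estimate on the Harder--Narasimhan filtration of an orthogonal bundle with poles.

\subsection{Closing remarks}

The bounds in Theorems~\ref{t:A} and~\ref{t:C} do not depend on the curve. One consequence is that for $p>n$ the decomposition theorem for the Hitchin map has no proper supports over the locus of integral spectral curves (Corollary~\ref{c:support}). Two questions are left open. We do not expect the bound $p>2|\Phi|$ to be optimal. Moreover, our counterexamples for $p\le n$ have a component that is inseparable over $C$, and we do not know whether \eqref{eq:severi} can fail for curves that are generically \'etale over $C$.

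\section{Preliminaries on spectral and cameral curves}\label{s:prelim}

Throughout, $\Om$ is an algebraically closed extension of $k$. For an $\Om$-point $a$ of an affine space over $k$, we denote by $k(a)$ the field generated by its coordinates. If $a$ is a geometric generic point of $B$, then $\dim B=\trdeg_kk(a)$. Thus \eqref{eq:severi} is the statement that
\[
\trdeg_kk(a)\le\gamma(a)
\]
for all geometric points $a$. Neither side changes when $\Om$ is enlarged.

Every spectral curve of degree $n$ has arithmetic genus $n^2(g-1)+1=\dim A_n$ \cite{BNR89}. This is the dimension of $\Pic^0(C_a)$, whose maximal abelian quotient has dimension $\gamma(a)$ \cite[Section~9.2]{BLR90}. The affine part therefore has dimension $\delta(a)=\dim A_n-\gamma(a)$, and \eqref{eq:severi} takes Ng\^o's form $\codim B\ge\delta(B)$.

Now let $G$ be a connected reductive group with Cartan subalgebra $\ft$ and Weyl group $W$, and assume $p\nmid|W|$. Let $f_j$ be homogeneous free generators of $k[\ft]^W$, of degrees $d_j$, and set $A_G=\bigoplus_jH^0(C,\om_C^{d_j})$. The \emph{cameral curve} of $a\in A_G(\Om)$ is defined by the equations $f_j(y)=a_j$ in the total space of $\om_C\otimes\ft$ over $C_\Om$. For $a\in A_G^\heartsuit(\Om)$, let $\widetilde C_a$ be its normalization and set
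\[
\gamma(a):=\dim\big(H^0(\widetilde C_a,\om_{\widetilde C_a})\otimes\ft\big)^W.
\]
This is the dimension of the abelian part of the group of symmetries of the Hitchin fiber (cf.\ \cite[Sections~4.8--4.9]{Ngo10}). For $G=\GL_n$ it agrees with the previous definition, because $\widetilde C_a/S_{n-1}$ is the normalization of $C_a$.

We use a common notation in the following two situations.
\begin{itemize}
\item \emph{Spectral case.} Here $n<p$ and $C_a$ is integral. We let $\Sigma$ be its normalization, $V=k$, and $\Gamma$ the trivial group.
\item \emph{Cameral case.} Here $a\in A_G^\heartsuit(\Om)$. We let $\Sigma$ be a connected component of $\widetilde C_a$, $V=\ft$, and $\Gamma\subset W$ the stabilizer of $\Sigma$, which is its Galois group over $C_\Om$.
\end{itemize}
In both cases $\pi\colon\Sigma\to C_\Om$ is separable and tamely ramified, and the space
\[
H:=\big(H^0(\Sigma,\om_\Sigma)\otimes V\big)^\Gamma
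\]
has dimension $\gamma(a)$. The coordinate $y$ defines the \emph{tautological form} $\lambda\in H$, which is a section of $\pi^*\om_C\otimes V$.

\begin{definition}
For $z\in\Sigma$, let $R_z\subset\widehat\cO_{\Sigma,z}$ be the subring generated by $\widehat\cO_{C_\Om,\pi(z)}$ and the $p$-th powers. A $V$-valued $1$-form on $\Sigma$ is \emph{cuspidal} at $z$ if its germ lies in $R_z\cdot\pi^*\om_C\otimes V$.
\end{definition}

If $e$ is the ramification index at $z$ and $u^e$ is a uniformizer at $\pi(z)$, then $R_z=\Om[[u^e,u^p]]$. This ring has colength $(e-1)(p-1)/2$ in $\Om[[u]]$.

\section{Moving branch points}\label{s:moving}

This section bounds the number of parameters of a family in terms of cuspidal forms. In characteristic zero the argument below gives $r=0$ and reduces to the classical one.

\begin{theorem}\label{t:tangent}
Consider either the spectral or the cameral case, with $\Om$ an algebraic closure of $k(a)$. There are distinct branch points $x_1,\dots,x_r\in C(\Om)\setminus C(k)$ of $\pi$, with $r\ge0$, such that:
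\begin{enumerate}
\item $\lambda$ is cuspidal at every point above $x_1,\dots,x_r$;
\item if $Q\subset H$ is the space of forms that are cuspidal at all these points, then
\[
\trdeg_kk(a)\le r+\dim Q.
\]
\end{enumerate}
\end{theorem}

We first descend $\Sigma$ to a field that is as small as possible, and then differentiate $\lambda$ along the derivations of that field.

Let $x_1,\dots,x_m\in C(\Om)$ be all the branch points of $\pi$. For each $i$ choose a function $x\in k(C)$ that is \'etale at the image of $x_i$ in $C$, and let $\xi_i\in\Om$ be its value at $x_i$. Let $L\subset\Om$ be the separable closure of $k(a)(\xi_1,\dots,\xi_m)$. Then each $x_i$ is $L$-rational, with uniformizer $x-\xi_i$, and $\Om/L$ is purely inseparable.

\begin{lemma}\label{l:descent}
The cover $\pi$, with the action of $\Gamma$ and the form $\lambda$, descends to a smooth curve $\Sigma_L\to C_L$ that is \'etale away from the $x_i$. The completed local ring at any point above $x_i$ is $L[[u]]$, where $u^e=x-\xi_i$ and $p\nmid e$.
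\end{lemma}

\begin{proof}
The spectral or cameral curve is defined over $L$ and is generically \'etale over $C_L$. Since $\Om/L$ is purely inseparable, $\Sigma$ corresponds to one of its components, with function field $E$ separable over $L(C)$ and $E\otimes_L\Om=\Om(\Sigma)$. Let $\Sigma_L$ be the normalization of $C_L$ in $E$. It suffices to prove the assertions about its local structure, as they imply that $\Sigma_L$ is smooth.

Set $U=C_L\setminus\{x_1,\dots,x_m\}$. Finite \'etale covers are invariant under universal homeomorphisms \cite[Tag~0BQN]{Stacks}. Hence the restriction of $\Sigma$ to $U_\Om$ descends to a finite \'etale cover of $U$, and by the same invariance its function field is $E$. So $\Sigma_L$ is \'etale over $U$.

The completion of $E$ at a point above $x_i$ is an extension of $L((x-\xi_i))$ whose degree $e$ is at most $n$ in the spectral case and divides $|W|$ in the cameral case. Thus $p\nmid e$. As $L$ is separably closed, the extension is totally ramified and is generated by an $e$-th root of $x-\xi_i$.
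\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tangent}]
Since $k$ is perfect, $\dim_L\Der_k(L)=\trdeg_kk(a)$. A derivation $D\in\Der_k(L)$ extends to $L(C)$ by acting trivially on $k(C)$, and then extends uniquely to $E$. By uniqueness the extension commutes with $\Gamma$. It acts on rational forms by $D(y\,dx)=D(y)\,dx$ for $x\in k(C)$, and $D\mapsto D\lambda$ is $L$-linear.

At a point above $x_i$, the action of $D$ is given by
\begin{equation}\label{eq:D}
D\Big(\sum_jc_ju^j\Big)=\sum_jD(c_j)u^j-\frac{D\xi_i}{e}\sum_jjc_ju^{j-e}.
\end{equation}
Indeed, the right-hand side defines a derivation of $L((u))$ that extends $D$ and kills $x=\xi_i+u^e$. It therefore kills $k(C)$, and so agrees with $D$ on $E$.

Write $\lambda=y\,dx$ with $y=\sum_{j\ge0}c_ju^j$ and $c_j\in L\otimes V$. By \eqref{eq:D}, $Dy$ has a pole of order at most $e-1$. As $dx=eu^{e-1}du$, the form $D\lambda$ is regular above $x_i$. It is also regular elsewhere, because $D$ preserves the structure sheaf of the \'etale part of $\Sigma_L$. Hence $D\lambda\in H$.

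Let $\cK$ be the kernel of $D\mapsto D\lambda$. Every $D\in\cK$ satisfies $Da_j=0$ for all $j$. In the cameral case this follows from $a_j=f_j(\lambda)$. In the spectral case, differentiating the equation of $C_a$ gives $\sum_jD(a_j)\lambda^{n-j}=0$, and $\lambda$ has degree $n$ over $L(C)$. Thus $D$ kills $k(a)$, and so it is determined by $D\xi_1,\dots,D\xi_m$. Renumber the branch points so that $x_1,\dots,x_r$ are those for which $D\xi_i\ne0$ for some $D\in\cK$. These are not $k$-points, and
\[
\dim\cK\le r.
\]

Fix $i\le r$, a point above $x_i$, and $D_0\in\cK$ with $D_0\xi_i=1$. By \eqref{eq:D}, the equation $D_0y=0$ reads
\[
jc_j=eD_0(c_{j-e})\quad\text{for all }j.
\]
Let $S\subset\mathbb Z_{\ge0}$ be the semigroup generated by $e$ and $p$. If $j\ge0$ is not in $S$, then $p\nmid j$ and $j-e\notin S$, so $c_j=0$ by induction on $j$. This shows that $\lambda$ is cuspidal. On the other hand, if $j\in S$ and $p\nmid j$, then $j-e\in S$. So \eqref{eq:D} shows that \emph{every} $D\in\Der_k(L)$ preserves $L[[u^e,u^p]]$, and $D\lambda$ is cuspidal as well.

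The image of $D\mapsto D\lambda$ thus consists of $L$-rational elements of $Q$. Its dimension is at most $\dim Q$, and the theorem follows.
\end{proof}

The following example shows that $r$ can be positive.

\begin{example}\label{ex:moving}
Assume $3\le p\le2g-4$. Consider the curves $y^2=f$, where $f\in H^0(C,\om_C^2)$ vanishes to order $p$ at a variable point $x\in C$. The divisor $px$ is a fiber of the relative Frobenius $C\to C^{(p)}$, so the condition on $f$ depends only on the image of $x$ in $C^{(p)}$. The pairs $(x,f)$ therefore form a vector bundle over $C$ that is pulled back from $C^{(p)}$. At its generic point $x$ is a branch point, and there is a derivation that moves $x$ and kills the coefficients of $f$.
\end{example}

\section{Counting cuspidal forms on spectral curves}\label{s:castelnuovo}

We now show that the $r$ extra parameters allowed by Theorem~\ref{t:tangent} are paid for by the conditions defining $Q$.

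\begin{theorem}\label{t:conditions}
In the spectral case, let $z_1,\dots,z_r\in\Sigma$ be distinct points with ramification indices $e_i\ge2$, such that $\pi(z_i)\notin C(k)$ and $\lambda$ is cuspidal at $z_i$ for every $i$. Let $Q\subset H^0(\Sigma,\om_\Sigma)$ be the space of forms that are cuspidal at every $z_i$. Then
\[
\dim Q\le\gamma(a)-\sum_{i=1}^r(e_i-1).
\]
\end{theorem}

We need Castelnuovo's bound for the arithmetic genus of a singular curve in characteristic $p$, where the general position theorem can fail. The bound is known in this setting (see \cite{Rat87}). We include a short proof, in which general position is replaced by the transform used for linear versions of Kneser's addition theorem \cite{HLX02}. Write $t_+=\max\{t,0\}$.

\begin{lemma}\label{l:castelnuovo}
Let $Y\subset\PP^{q-1}_\Om$ be an integral nondegenerate curve of degree $d$, with $q\ge3$. Then
\[
p_a(Y)\le\sum_{j\ge1}\big(d-1-j(q-2)\big)_+.
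\]
\end{lemma}

\begin{proof}
Let $K$ be the function field of the dual projective space, and $Z\subset Y_K$ the generic hyperplane section, which is \'etale over $K$. The incidence variety of a point of $Y$ and a hyperplane through it is irreducible. So is the incidence variety of two distinct points of $Y$ and a hyperplane through both. Hence $Z=\Spec M$ for a field $M$ of degree $d$ over $K$, and $M\otimes_KM$ is a product of at most two fields. For an intermediate field $K'$, the quotient $M\otimes_{K'}M$ must then be $M$ or $M\otimes_KM$. Thus the only intermediate fields are $M$ and $K$.

Let $U\subset M$ be the $K$-span of $1$ and the affine coordinates. Since $H^0(\cO_{Y_K})=K$, a linear form vanishing on $Z$ is a multiple of the equation of the hyperplane. So $\dim U=q-1$. We claim that every nonzero $K$-subspace $P\subset M$ satisfies
\[
\dim PU\ge\min\{d,\ \dim P+q-2\}.
\]
Consider the pairs of subspaces $(P',U')$ with
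\[
P\subset P',\quad 1\in U',\quad P'U'\subset PU,\quad \dim P'+\dim U'\ge\dim P+\dim U,
\]
and choose one with $\dim U'$ minimal. For $0\ne v\in P'$, the pair $(P'+vU',\,U'\cap v^{-1}P')$ has the same properties. By minimality $vU'\subset P'$, so $P'$ is a vector space over the field $K[U']$. If this field is $M$, then $PU\supset P'=M$. Otherwise $U'=K$, and $\dim PU\ge\dim P'\ge\dim P+q-2$. This proves the claim.

It follows that $\dim U^j\ge\min\{d,\,j(q-2)+1\}$. The Hilbert function $h_Y$ of $Y$ satisfies $h_Y(j)-h_Y(j-1)\ge\dim U^j$, and $h_Y(j)=jd+1-p_a(Y)$ for $j\gg0$. Summing over $j$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conditions}]
We may assume $r\ge1$, so that $2\le n\le p-1$. Set
\[
\gamma=\gamma(a),\qquad s=\sum(e_i-1),\qquad b=\gamma-s-1,\qquad q=\dim Q.
\]
We repeatedly use the following observation. Let $\nu\colon\widetilde Y\to Y$ be the normalization of an integral projective curve, and let $w_i\in\widetilde Y$ be distinct points such that $\cO_{Y,\nu(w_i)}$ maps into a subring of colength $\ell_i$ of $\widehat\cO_{\widetilde Y,w_i}$. Then $\nu_*\cO_{\widetilde Y}/\cO_Y$ has length at least $\sum\ell_i$, so that
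\begin{equation}\label{eq:genus}
p_a(Y)\ge g(\widetilde Y)+\sum\ell_i.
\end{equation}

\emph{Step 1: a lower bound on $b$.}
Since $\lambda$ is cuspidal at $z_i$, the local ring of $C_a$ at the image of $z_i$ maps into $R_{z_i}$. By \eqref{eq:genus} and the Riemann--Hurwitz formula,
\[
n^2(g-1)\ge\gamma-1+\frac{s(p-1)}2\qquad\text{and}\qquad\gamma-1\ge n(g-1)+\frac s2.
\]
Together these give $n(g-1)\ge\frac{sp}{2(n-1)}$. Since $p\ge n+1$, we obtain
\begin{equation}\label{eq:b}
b\ge n(g-1)-\frac s2\ge\frac{s(p-n+1)}{2(n-1)}\ge\frac s{p-2}.
\end{equation}

\emph{Step 2: the map defined by $Q$.}
The space $Q$ contains $\pi^*H^0(C_\Om,\om_C)$ and $\lambda$. As $n\ge2$, the form $\lambda$ is not a pullback, so $q\ge g+1\ge3$. Let $\phi\colon\Sigma\to Y\subset\PP^{q-1}$ be the map defined by $Q$ onto its image, and let $\mu$ be its degree. Every form in $Q$ vanishes to order at least $e_i-1$ at $z_i$, hence
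\begin{equation}\label{eq:degree}
\mu\deg Y\le2\gamma-2-s=2b+s.
\end{equation}
Choose a regular form $\eta$ on $C$ that does not vanish at $\pi(z_i)$. The ratios of elements of $Q$ by $\pi^*\eta$ lie in $R_{z_i}$. Therefore $\cO_{Y,\phi(z_i)}$ maps into $R_{z_i}$.

The field $\Om(Y)$ contains the ratios of regular forms on $C$. It also contains $\lambda/\pi^*\eta$, which generates $\Om(\Sigma)$ over $\Om(C)$. So $\mu=1$ if $C$ is not hyperelliptic. If $C$ has a hyperelliptic involution $\iota$, then $\Om(Y)\supset\Om(C)^\iota$ and $\mu\le2$. When $\mu=2$, the normalization of $Y$ is the quotient of $\Sigma$ by an involution lifting $\iota$. The fixed points of $\iota$ are $k$-points, so the quotient map is \'etale at each $z_i$. Each of its fibers contains at most two of the $z_i$. Thus \eqref{eq:genus} gives
\begin{equation}\label{eq:lower}
p_a(Y)\ge\gamma+\frac{s(p-1)}2\quad\text{if }\mu=1,\qquad
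p_a(Y)\ge\frac{s(p-1)}4\quad\text{if }\mu=2.
\end{equation}

\emph{Step 3: Castelnuovo's bound.}
Suppose that the theorem fails, which means that $q-2\ge b$. We apply Lemma~\ref{l:castelnuovo}, using \eqref{eq:b}, \eqref{eq:degree} and the identity
\[
\sum_{i\ge0}\Big(1-\frac i{p-2}\Big)_+=\frac{p-1}2.
\]
If $\mu=1$, the term $j=1$ in the lemma is at most $b+s-1=\gamma-2$, and hence
\[
p_a(Y)\le\gamma-2+\sum_{i\ge0}(s-1-ib)_+\le\gamma-2+\frac{s(p-1)}2.
\]
If $\mu=2$, then $\deg Y\le b+s/2$, and hence
\[
p_a(Y)\le\sum_{i\ge0}\Big(\frac s2-1-ib\Big)_+<\frac s2\cdot\frac{p-1}2.
\]
Both conclusions contradict \eqref{eq:lower}.
\end{proof}

\section{The Severi inequality for spectral curves}\label{s:main}

The two preceding sections combine to give the main result.

\begin{theorem}\label{t:main}
If $p>n$, then $\trdeg_kk(a)\le\gamma(a)$ for every $a\in A_n(\Om)$. If $p\le n$, this inequality fails for some $a$ with $C_a$ reduced.
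\end{theorem}

\begin{proof}
Assume $p>n$, and suppose first that $C_a$ is integral. We may take $\Om$ to be an algebraic closure of $k(a)$. Let $x_1,\dots,x_r$ be as in Theorem~\ref{t:tangent}, and choose a ramification point $z_i$ above each $x_i$. By Theorem~\ref{t:conditions}, the forms that are cuspidal at these points span a space of dimension at most $\gamma(a)-r$. Theorem~\ref{t:tangent} then gives $\trdeg_kk(a)\le\gamma(a)$.

In general, factor the equation of $C_a$ into monic irreducible polynomials over $\Om(C)$. Since $C_\Om$ is normal, the distinct factors define integral spectral curves $C_{a^{(1)}},\dots,C_{a^{(l)}}$ of degree at most $n$. The field $k(a)$ lies in the compositum of the fields $k(a^{(j)})$, so
\[
\trdeg_kk(a)\le\sum_j\trdeg_kk(a^{(j)})\le\sum_j\gamma(a^{(j)})=\gamma(a).
\]
The second assertion is proved in the next example.
\end{proof}

\begin{example}\label{ex:sharp}
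Assume $p\le n$, and let $a$ be the geometric generic point of the family
\[
(y^p-f)\prod_{j=1}^{n-p}(y-\eta_j)=0,\qquad f\in H^0(C,\om_C^p),\quad\eta_j\in H^0(C,\om_C).
\]
We have $h^0(\om_C^p)=(2p-1)(g-1)>g$, so the generic $f$ is not a $p$-th power. The first factor therefore defines an integral curve with function field $\Om(C)^{1/p}$, which has genus $g$. Thus $C_a$ is reduced and $\gamma(a)=(n-p+1)g$. By unique factorization the parametrization is finite-to-one, so
\[
\trdeg_kk(a)=(2p-1)(g-1)+(n-p)g>\gamma(a).
\]
For $p=n$ the curve $C_a$ is even integral.
\end{example}

Let $A_n^{\rm int}\subset A_n$ be the open set of integral spectral curves. Let $\chi\colon M\to A_n^{\rm int}$ be the Hitchin map on the moduli space of Higgs bundles of rank $n$ and fixed degree whose spectral curve is integral.

\begin{corollary}\label{c:support}
If $p>n$ and $\ell\ne p$, then every simple perverse constituent of $R\chi_*\overline{\mathbb Q}_\ell$ has support $A_n^{\rm int}$.
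\end{corollary}

\begin{proof}
These Higgs bundles are stable and $p\nmid n$, so $M$ is smooth. By \cite{BNR89} it is the relative compactified Jacobian of a family of integral curves with planar singularities. Ng\^o's support theorem gives full support for such a family whenever the total space of the compactified Jacobian is smooth and $\codim B\ge\delta(B)$ for all $B$; see \cite[Th\'eor\`eme~7.2.1]{Ngo10} and the proof of \cite[Theorem~2.4]{MY14}. The last condition is Theorem~\ref{t:main}.
\end{proof}

\section{The Hitchin system of a reductive group}\label{s:reductive}

We turn to cameral curves, where the result is the following.

\begin{theorem}\label{t:reductive}
Assume that each irreducible component $\Phi$ of the root system of $G$ either satisfies $p>2|\Phi|$, or has type $A_{n-1}$ with $p>n$. Then $\trdeg_kk(a)\le\gamma(a)$ for every $a\in A_G^\heartsuit(\Om)$.
\end{theorem}

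The substitute for Theorem~\ref{t:conditions} is Proposition~\ref{p:cameral}. Its proof uses a form of Clifford's theorem for vector bundles (cf.\ \cite[Theorem~2.1]{BGN97}), which we prove first to make clear that it holds in any characteristic.

\begin{lemma}\label{l:clifford}
Let $\cF$ be a vector bundle on $C_\Om$ and let $d\ge0$. If every nonzero subsheaf of $\cF$ has slope at most $2g-2$ and degree at most $d$, then $h^0(\cF)\le d/2+\rk\cF$.
\end{lemma}

\begin{proof}
We use induction on the rank. Passing to the subsheaf generated by global sections, we may assume that $\cF$ is globally generated, and it suffices to prove the bound with $d=\deg\cF$. If $H^1(\cF)=0$, it follows from Riemann--Roch.

Otherwise there is a nonzero map $\cF\to\om_C$. Let $\cF'$ be the part of the Harder--Narasimhan filtration of its kernel with slopes $\ge0$. By induction, $h^0(\cF')\le\frac12\deg\cF'+\rk\cF'$. It remains to prove the same bound for the globally generated bundle $\cG=\cF/\cF'$. Since $H^0(\cG)$ injects into $H^0(\om_C)$, we have $h^0(\cG)\le g$, which suffices if $\deg\cG\ge2g-2$. If $\deg\cG<2g-2$, general sections give an exact sequence
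\[
0\to\cO^{\,\rk\cG-1}\to\cG\to\det\cG\to0,
\]
and we apply Clifford's theorem to $\det\cG$.
\end{proof}

\begin{proposition}\label{p:cameral}
In the cameral case, assume that $G$ is semisimple with irreducible root system $\Phi$, and that $p>2|\Phi|$. Let $x_1,\dots,x_r$ be distinct branch points above which $\lambda$ is cuspidal, and let $Q\subset H$ be the space of forms that are cuspidal above them. Then $\dim Q\le\gamma(a)-r$.
\end{proposition}

\begin{proof}
We may assume $r\ge1$. Let $\rho$ be the rank and $h$ the Coxeter number, so that $|\Phi|=\rho h$ and $d_j\le h$. As $p>h$, the group $W$ acts faithfully on $\ft$ and preserves a nondegenerate symmetric form $(\ ,\ )$. We regard the bundles below as lattices in the $\Om(C)$-vector space $(\Om(\Sigma)\otimes\ft)^\Gamma$, and take duals with respect to this form.

\emph{Step 1: the bundles.}
Let $\cT=(\pi_*\cO_\Sigma\otimes\ft)^\Gamma$. Fix a point of $\Sigma$ with ramification index $e$, and a uniformizer $u$ such that $u^e$ is a uniformizer on $C_\Om$. Decompose $\ft\otimes\Om=\bigoplus_{j\in\mathbb Z/e}\ft_j$ into eigenspaces of the inertia group, numbered so that $u^j\ft_j$ is invariant. The form identifies $\ft_{-j}$ with the dual of $\ft_j$. As modules over $\Om[[u^e]]$, the completed stalks of $\cT$ and $\cT^\vee$ are generated by
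\[
\bigoplus_{m=0}^{e-1}u^m\ft_m\qquad\text{and}\qquad\bigoplus_{m=0}^{e-1}u^{-m}\ft_{-m}.
\]
In particular $H=H^0(\cT^\vee\otimes\om_C)$.

Let $\cS\subset\cT^\vee$ be the subsheaf that is generated by $\bigoplus_{m=0}^{e-1}u^{pm}\ft_{pm}$ at each $x_i$ and equals $\cT^\vee$ elsewhere. Then $Q=H^0(\cS\otimes\om_C)$. The dual $\cV=\cS^\vee$ is generated by $\bigoplus_{m=0}^{e-1}u^{-pm}\ft_{-pm}$ at each $x_i$ and equals $\cT$ elsewhere.

Let $c_i\ge1$ be the codimension of $\ft_0$ at $x_i$, and set $c=\sum c_i\ge r$. Since $\dim\ft_j=\dim\ft_{-j}$, at $x_i$ we have
\begin{equation}\label{eq:weights}
\sum_{m=0}^{e-1}m\dim\ft_{jm}=\frac{ec_i}2\qquad\text{for every $j$ prime to $e$.}
\end{equation}
It follows that $\cT^\vee/\cS$ has length $c(p+1)/2$. By Riemann--Roch and Serre duality,
\begin{equation}\label{eq:RR}
\dim Q=\gamma(a)-\frac{c(p+1)}2+h^0(\cV)-h^0(\cT).
\end{equation}

\emph{Step 2: subsheaves of $\cV$.}
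Let $\cF\subset\cV$ be a nonzero subsheaf. We claim that
\begin{equation}\label{eq:slopes}
\deg\cF\le\frac{pc}2\qquad\text{and}\qquad\deg\cF\le(h-1)(2g-2)\rk\cF.
\end{equation}
There is a nonzero rational map $\pi^*\det\cF\dashrightarrow\cO_\Sigma\otimes\bigwedge^{\rk\cF}\ft$. By \eqref{eq:weights} it has poles of order at most $pec_i/2$ above $x_i$, and it has no other poles. The total number of poles is at most $|\Gamma|\,pc/2$, which gives the first inequality.

For the second, the gradient $\nabla f_j(\lambda)$ is a section of $\cT\otimes\om_C^{d_j-1}$. It lies in $\cS\otimes\om_C^{d_j-1}$, because $\lambda$ is cuspidal above the $x_i$ and each $R_z$ is a ring. Pairing with these gradients defines a map
\[
\cV\to\bigoplus_j\om_C^{d_j-1}.
\]
It is injective, since $\ft\to\ft/W$ is \'etale at the generic value of $\lambda$. This proves \eqref{eq:slopes}.

\emph{Step 3: the case $c\ge2$.}
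Let $\cV_+$ be the part of the Harder--Narasimhan filtration of $\cV$ with slopes $>2g-2$, and let $d_+$ be its degree. Then $H^1(\cV_+)=0$, so \eqref{eq:slopes} gives
\[
h^0(\cV_+)=d_+-(g-1)\rk\cV_+\le d_+\Big(1-\frac1{2(h-1)}\Big).
\]
Again by \eqref{eq:slopes}, Lemma~\ref{l:clifford} applies to $\cV/\cV_+$ with $d=pc/2-d_+$. Using $h\ge2$ and then $p>2\rho h$, we get
\[
h^0(\cV)\le\frac{pc}2\Big(1-\frac1{2(h-1)}\Big)+\rho
<\frac{c(p-1)}2+1-\frac{(\rho-1)(c-2)}2.
\]
As $c\ge2$ and $c(p-1)/2$ is an integer, we have $h^0(\cV)\le c(p-1)/2$. Now \eqref{eq:RR} gives $\dim Q\le\gamma(a)-c\le\gamma(a)-r$.

\emph{Step 4: the case $c=1$.}
Here $r=1$, and the inertia group at $x_1$ is generated by a reflection, so $e=2$ and $\ft_1$ is a non-isotropic line. Let $\cS'$ be equal to $\cT$ at $x_1$ and to $\cT^\vee$ elsewhere. It contains $\cS$ and has colength one in $\cT^\vee$.

Suppose that $\varphi$ is a global section of $(\cS')^\vee$ that does not lie in $\cT$. Then its leading term at $x_1$ is $u^{-1}\alpha$ with $0\ne\alpha\in\ft_1$. So $(\varphi,\varphi)$ is a function on $C_\Om$ with a single pole, which is simple. This is impossible since $g>0$. Hence $h^0((\cS')^\vee)=h^0(\cT)$, and Riemann--Roch gives
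\[
\dim Q\le h^0(\cS'\otimes\om_C)=\gamma(a)-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reductive}]
The characteristic exceeds the Coxeter number of every component of the root system. So $p\nmid|W|$, and $\ft$ is the direct sum of $\ft^W$ and the reflection representations of the components. The space $A_G^\heartsuit$ decomposes accordingly as a product, and $\gamma$ is additive. It is therefore enough to treat each factor. For the central factor, both the dimension and $\gamma$ are equal to $g\dim\ft^W$.

For a component with $p>2|\Phi|$, the inequality follows from Theorem~\ref{t:tangent} and Proposition~\ref{p:cameral}. For a component of type $A_{n-1}$ with $p>n$, adjoin to the given point an independent generic point of $H^0(C,\om_C)$. This produces a point of $A_n$ and increases both sides of the inequality by $g$, so Theorem~\ref{t:main} applies.
\end{proof}

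\end{document}
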